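# VIRTUAL COMMUTANTS AND THE THEOREMS OF KISHIMOTO AND SAKAI

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* Primary 46L40, 46L57; secondary 46L08, 46L55.

*Keywords:* simple C\*-algebras, proper outerness, correspondences, derivations, completely positive semigroups.

> A. Kishimoto proved in 1981 that outer automorphisms of a simple C\*-algebra are properly outer. M. Izumi, and then R. Hernández Palomares and M. Mukohara, extended this to finite index endomorphisms of separable algebras. We remove both the index and the separability hypotheses, by showing that a correspondence over a simple C\*-algebra is aperiodic exactly when it has no nonzero *virtual commutant* in the sense of R. Exel. The same argument shows that every derivation into such a correspondence is inner. As a consequence, the generator of a norm continuous completely positive semigroup on a simple unital C\*-algebra has a Lindblad form inside the algebra itself.

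## 1. Introduction

Much of what is known about crossed products of simple C\*-algebras rests on a theorem of Kishimoto [K: 1.1]. It says that an outer automorphism $\rho$ of a simple C\*-algebra $A$ is *properly outer*, meaning that
$$\inf\{\|\rho(d)\,a\,d\| : d\in D,\ d\ge0,\ \|d\|=1\}=0$$
for every $a\in A$ and every nonzero hereditary subalgebra $D$.

The problem of extending this to endomorphisms arose in the work of Bratteli, Elliott and Kishimoto on compact group actions [BEK]. Izumi solved it for irreducible endomorphisms of finite index and finite depth [I1: 7.5]. More than twenty years later he treated all those of finite index on separable purely infinite algebras [I2]. The best result to date is due to Hernández Palomares and Mukohara [HM]: if $A$ is separable and simple, $\rho$ has finite index, and no nonzero multiplier $v$ satisfies $\rho(a)v=va$ for all $a$, then $\rho$ is properly outer.

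These works rely on the theory of finite index inclusions. For infinite index there is a criterion which assumes that some irreducible representation of $A$ remains irreducible on $\rho(A)$ [I2: §2.2]. As far as we know, the general case has remained open.

The obstruction turns out to be a notion from Exel's paper on noncommutative Cartan subalgebras [E]. Given an inclusion of C\*-algebras, he calls a bimodule map from an ideal of the small algebra into the large one a *virtual commutant*. The definition makes sense with any correspondence $X$ over $A$ as the target. When $A$ is simple, the only domain to consider is $A$ itself.

Our first main result, Theorem (6.5), states that a vector of $X$ satisfies Kishimoto's condition if and only if it is orthogonal to every virtual commutant. For unital $A$, it follows that $X$ is aperiodic if and only if it has no nonzero central vector. Nothing is assumed about index, generators or separability. For Hilbert bimodules, which carry two compatible inner products, this was known [KM1: 8.1], and it is derived there from the case of automorphisms. Our theorem settles the problem above for all nondegenerate endomorphisms (7.1), and gives a version of Kishimoto's theorem for completely positive maps (7.2).

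Our second main result, Theorem (8.1), states that every derivation from $A$ into $X$ is implemented by a multiplier of $X$. The case $X=A$ is Sakai's theorem [S1, S2].

The interest of a general $X$ comes from quantum dynamical semigroups. Extending Lindblad's theorem [L], Christensen and Evans [CE] showed that the generator of a norm continuous completely positive semigroup on a C\*-algebra $A$ has the form
$$L(a)=\Psi(a)+k^*a+ak,$$
with $\Psi$ completely positive. However, $k$ and the values of $\Psi$ are only obtained in a weak closure of $A$. This cannot be avoided in general. If $A$ is the unitization of the compact operators and $h\notin A$ is a bounded self-adjoint operator, then $L=i[h,\cdot\,]$ has no such form within $A$ (see [BBLS: 4.2.4] and [BLS: §4]). In Theorem (8.2) we prove that the weak closure is never needed when $A$ is simple and unital. We have not found this in the literature, even for UHF algebras.

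Both results come from a single theorem, whose proof adapts the mechanism behind Exel's uniqueness theorem for conditional expectations. He represents virtual commutants by operators which live outside the algebra and commute with the subalgebra [E: 9.5]. He controls an expectation by means of a central positive element $\tau$ and an associated virtual commutant [E: 11.5, 11.9], and then disposes of the latter by a maximality axiom.

In our situation there are two competing solutions of a linear problem on a Hilbert space. Half their difference is an operator $W$ commuting with $A$, and $\tau=W^*W$ lies in the commutant of $A$. Simplicity replaces the maximality axiom: if both solutions have least norm, a nonzero spectral subspace of $\tau$ would carry a faithful representation with a smaller solution. The resulting uniqueness is strong enough to force approximate solutions in $X$ to converge.

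Some other ingredients are also borrowed. Implementing a derivation by an operator of least norm is classical [St], as is the use of injectivity in this subject [HOS]. Lemma (6.3) is a quantitative form of an observation in [K] and [BEK: p. 322]; see [I2: 2.2]. The estimate with two orthogonal vectors in (6.4) is akin to [I2: 3.2]. The passage from (8.1) to (8.2) follows [CE]. We use neither Kishimoto's theorem nor Sakai's.

The paper has two parts. The first, sections (2–4), shows that certain linear problems can be solved in the multiplier module of $X$ as soon as they can be solved in one representation. The second, sections (5–8), solves two such problems in an irreducible representation and draws the consequences.

---

## PART ONE
### Linear problems in a correspondence

---

## 2. Correspondences and virtual commutants

In this section we fix our notation and transfer Exel's definition to correspondences.

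**2.1. Standing Hypothesis.** Throughout, $A$ is a nonzero *simple* C\*-algebra, not necessarily unital or separable, and $X$ is a *correspondence* over $A$. That is, $X$ is a right Hilbert $A$-module with a \*-homomorphism from $A$ to its adjointable operators, such that $AX$ spans a dense subspace.

By Cohen's factorization theorem, $X=AX$. Inner products are linear in the second variable. Representations of $A$ are understood to be nonzero and nondegenerate, so they are all faithful.

We write $M(X)$ for the space of adjointable maps from $A$ to $X$, and identify $x\in X$ with the map $a\mapsto xa$. Thus $x^*y=\langle x,y\rangle$, and $\xi^*y\in A$ for $\xi\in M(X)$ and $y\in X$. If $A$ is unital then $M(X)=X$.

**2.2. Definition.** (Compare [E: 9.2].) A *virtual commutant* of $X$ is a bounded $A$-bimodule map from $A$ to $X$.

**2.3. Proposition.** *The virtual commutants are precisely the elements $\xi\in M(X)$ such that $a\xi=\xi a$ for all $a\in A$. Each of them is a scalar multiple of an isometry.*

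*Proof.* If $\xi$ is a virtual commutant, $a,a'\in A$ and $y\in X$, then
$$\langle \xi(a'),ay\rangle=\langle\xi(a^*)a',y\rangle=a'^*\langle\xi(a^*),y\rangle .$$
Since $X=AX$, this shows that $\xi$ is adjointable. For elements of $M(X)$, the relations $a\xi=\xi a$ express left linearity. Finally, $\xi^*\xi$ lies in the center of $M(A)$, which is $\mathbf C$ by simplicity. □

Let $\mathcal L$ and $\mathcal K$ be the algebras of adjointable and of compact operators on $X\oplus A$, so that $\mathcal L=M(\mathcal K)$. Let $p,q\in\mathcal L$ be the projections onto $X$ and $A$. Then
$$p\mathcal Kq=X,\qquad q\mathcal Kq=A,\qquad p\mathcal Lq=M(X).$$

**2.4. Definition.** A *pair* $(K,H)$ is a unital representation of $\mathcal L$ on a Hilbert space $K\oplus H$, where $K$ and $H$ are the ranges of $p$ and $q$. Given a representation of $A$ on $H$, the *induced pair* is $(X\otimes_AH,\,H)$, with the natural action of $\mathcal L$ on $(X\oplus A)\otimes_AH$.

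In any pair, $A$ acts on both $K$ and $H$, possibly degenerately, and the elements of $M(X)$ act as operators from $H$ to $K$. We suppress these representations from the notation. In an induced pair $x\eta=x\otimes\eta$, and $\mathcal L$ acts faithfully because $A$ acts faithfully on $H$.

## 3. Solutions of least norm

Fix a bounded derivation $\delta:A\to X$, a vector $x\in X$, and a self-adjoint element $b\in A$. Any of these may be zero. We shall study the system
$$aT-Ta=\delta(a)\quad\forall a\in A,\qquad\qquad \operatorname{Re}(T^*x)\ge b. \tag{3.1}$$
A *solution in a pair* $(K,H)$ is a bounded operator $T:H\to K$ satisfying (3.1), the inequality being one of operators on $H$. Solutions in $M(X)$ are defined in the same way.

**3.2. Standing Hypothesis.** In this section and the next we assume that (3.1) has a solution in at least one induced pair.

**3.3. Proposition.** *Every induced pair contains a solution of least norm, and this least norm is the same for all induced pairs.*

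*Proof.* Let $(K,H)$ and $(K',H')$ be induced pairs, and let $T$ be a solution in the first. View $T$ as an operator on $K\oplus H$ with $T=pTq$.

Since the first pair is faithful, we may regard $\mathcal L$ as a unital subalgebra of $B(K\oplus H)$. By Arveson's extension theorem [A], the representation of $\mathcal L$ on $K'\oplus H'$ extends to a unital completely positive map
$$\Phi:B(K\oplus H)\to B(K'\oplus H').$$
Being multiplicative on $\mathcal L$, the map $\Phi$ is an $\mathcal L$-bimodule map. It also preserves adjoints and order. Hence $\Phi(T)$ is a solution in $(K',H')$, and $\|\Phi(T)\|\le\|T\|$.

So all induced pairs contain solutions, and the infimum of their norms does not depend on the pair. The infimum is attained because the solutions of norm at most $r$ form a weak operator compact set, for each $r$. □

We denote this common least norm by $c$. The next lemma carries the weight of the paper. Notice that the pair in it need not be induced.

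**3.4. Lemma.** *Let $T_1$ and $T_2$ be solutions in a pair $(K,H)$, both of norm at most $c$. Then $T_1a=T_2a$ for all $a\in A$.*

*Proof.* Put
$$T=\tfrac12(T_1+T_2),\qquad W=\tfrac12(T_1-T_2),\qquad \tau=W^*W.$$
Then $T$ is a solution, and $aW=Wa$ for all $a\in A$. So $\tau$ commutes with $A$, and
$$T^*T+\tau=\tfrac12(T_1^*T_1+T_2^*T_2)\le c^2. \tag{3.4.1}$$

The subspace $\overline{AH}$ reduces $\tau$. If the statement fails, the restriction of $\tau$ to this subspace is nonzero. Hence, for some $\varepsilon>0$, the spectral subspace $H_0$ of that restriction corresponding to $[\varepsilon,\infty)$ is nonzero. The space $H_0$ is invariant under $A$, and $A$ acts nondegenerately on it.

Let $K_0\subseteq K$ be the closed linear span of $XH_0$, and let $P$ be the projection onto $K_0$. Then $P$ commutes with $A$, and $y\otimes\eta\mapsto y\eta$ identifies $X\otimes_AH_0$ with $K_0$. Put $T_0=PT|_{H_0}$. For $\eta\in H_0$, both $\delta(a)\eta$ and $x\eta$ lie in $K_0$, so
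$$(aT_0-T_0a)\eta=P\delta(a)\eta=\delta(a)\eta$$
and
$$\operatorname{Re}\langle T_0\eta,x\eta\rangle=\operatorname{Re}\langle T\eta,x\eta\rangle\ge\langle\eta,b\eta\rangle .$$
Thus $T_0$ is a solution in the pair induced by $H_0$. But (3.4.1) gives $\|T_0\|^2\le c^2-\varepsilon$, contradicting (3.3). □

## 4. Solutions in the multiplier module

We shall apply (3.4) twice: first to find approximate solutions in $X$, and then to prove that they converge.

**4.1. Lemma.** *There is a net $(\xi_i)_{i\in I}$ in $X$, with $\|\xi_i\|\le c$, such that*

(i) *$\|a\xi_i-\xi_ia-\delta(a)\|\to0$ for every $a\in A$,*

(ii) *the distance from $\operatorname{Re}\langle\xi_i,x\rangle-b$ to the positive cone $A_+$ tends to zero.*

*Proof.* Extend the universal representation of $\mathcal K$ to $\mathcal L$, obtaining a pair $(K,H)$. The spaces $q\mathcal K$ and $p\mathcal K$ are the closed spans of $Aq\mathcal K$ and $Xq\mathcal K$, respectively. Therefore $A$ acts nondegenerately on $H$, and $XH$ spans a dense subspace of $K$. So this pair is the one induced by $H$, and it contains a solution $T$ of norm $c$.

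A unitary $U$ commuting with $\mathcal K$ also commutes with $\mathcal L$, so $UTU^*$ is another solution of norm $c$. By (3.4), it equals $T$. Hence $T\in\mathcal K''=\mathcal K^{**}$.

By Kaplansky's density theorem, $T=pTq$ is a weak\* limit of vectors in $X$ of norm at most $c$. Likewise the positive element $\operatorname{Re}(T^*x)-b$ of $q\mathcal K^{**}q$ is a weak\* limit of elements of $A_+$.

Given a finite set $F\subseteq A$, it follows that zero belongs to the weak closure of the convex set
$$\Big\{\Big(\big(a\xi-\xi a-\delta(a)\big)_{a\in F},\ \operatorname{Re}\langle\xi,x\rangle-b-y\Big):\ \xi\in X,\ \|\xi\|\le c,\ y\in A_+\Big\}$$
in $\mathcal K^F\times\mathcal K$. By the Hahn–Banach theorem, zero belongs to its norm closure. The required net is obtained by letting $F$ increase and the error tend to zero. □

**4.2. Theorem.** *If (3.1) has a solution in some induced pair, then it has a solution in $M(X)$. Among the solutions in $M(X)$ there is exactly one of least norm, and its norm is $c$.*

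*Proof.* Take $(\xi_i)_{i\in I}$ as in (4.1). Let $C$ be the C\*-algebra of bounded nets in $\mathcal L$ indexed by the directed set $I\times I$, modulo the nets converging to zero. It contains $\mathcal L$ as the constant nets, so a faithful unital representation of $C$ gives a pair.

Let $T_1$ and $T_2$ be the classes of $(i,j)\mapsto\xi_i$ and $(i,j)\mapsto\xi_j$. By (4.1), these are solutions in this pair, of norm at most $c$. Lemma (3.4) then says that
$$\lim_{i,j}\|\xi_ia-\xi_ja\|=0\qquad\forall a\in A.$$
We may therefore define $\xi:A\to X$ by $\xi(a)=\lim_i\xi_ia$.

By (4.1.i), the net $(a\xi_i)_i$ also converges for every $a\in A$. Hence $\langle\xi_i,ay\rangle=\langle a^*\xi_i,y\rangle$ converges for every $y\in X$. As $X=AX$, the formula $z\mapsto\lim_i\langle\xi_i,z\rangle$ defines a map on all of $X$, and this map is an adjoint for $\xi$. So $\xi\in M(X)$ and $\|\xi\|\le c$. Passing to the limit in (4.1.i–ii) shows that $\xi$ solves (3.1).

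Finally, a solution in $M(X)$ is also a solution, of the same norm, in any induced pair. Its norm is thus at least $c$, and by (3.4) at most one solution in $M(X)$ has norm $c$. □

---

## PART TWO
### The theorems of Kishimoto and Sakai

---

## 5. Irreducible representations

To apply (4.2) we need only one representation, and an irreducible one is the most convenient. In this section and the next we fix an irreducible representation of $A$ on $H$, and we put $K=X\otimes_AH$.

Let $V$ be the space of bounded operators $v:H\to K$ such that $av=va$ for all $a\in A$. For $v,w\in V$, the operator $v^*w$ is a scalar by Schur's lemma. Consequently
$$\|v\eta\|=\|v\|\,\|\eta\|,\qquad\text{and}\qquad \eta\perp\eta'\ \Rightarrow\ v\eta\perp w\eta'. \tag{5.1}$$

For a unit vector $\eta\in H$, let $N_\eta$ be the closed left ideal $\{a\in A:a\eta=0\}$. Kadison's transitivity theorem [P: 2.7.5] says that, given $\eta'\in H$ and $\varepsilon>0$, there is $a\in A$ with $a\eta=\eta'$ and $\|a\|\le\|\eta'\|+\varepsilon$. The next two results are standard consequences.

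**5.2. Lemma.** *Let $\delta:A\to X$ be a bounded derivation, let $\eta\in H$ be a unit vector, and let $\zeta\in K$ satisfy $n\zeta=\delta(n)\eta$ for all $n\in N_\eta$. Then*
$$T(a\eta)=a\zeta-\delta(a)\eta$$
*defines an operator $T:H\to K$ with $\|T\|\le\|\zeta\|+\|\delta\|$ and $aT-Ta=\delta(a)$ for all $a\in A$. If $\delta=0$, then $T\in V$ and $T\eta=\zeta$.*

*Proof.* The hypothesis on $\zeta$ makes $T$ well defined on $A\eta$. Transitivity shows that $A\eta=H$ and gives the bound. For $a,a'\in A$,
$$(aT-Ta)a'\eta=\big(\delta(aa')-a\delta(a')\big)\eta=\delta(a)a'\eta .$$
For the last assertion, let $a$ run through an approximate unit in $T(a\eta)=a\zeta$. □

**5.3. Proposition.** *For every bounded derivation $\delta:A\to X$ there is $T:H\to K$ with $\|T\|\le2\|\delta\|$ and $aT-Ta=\delta(a)$ for all $a\in A$.*

*Proof.* Fix a unit vector $\eta$, and let $(f_\mu)$ be a contractive right approximate unit of $N_\eta$. Since $f_\mu\eta=0$, we have
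$$\delta(nf_\mu)\eta=n\,\delta(f_\mu)\eta\qquad\forall n\in N_\eta .$$
Any weak cluster point $\zeta$ of the net $(\delta(f_\mu)\eta)_\mu$ therefore satisfies the hypothesis of (5.2), and $\|\zeta\|\le\|\delta\|$. □

## 6. Kishimoto's condition

Hereditary subalgebras will always be closed and nonzero. For such a subalgebra $D\subseteq A$, let $D_+^1$ be the set of its positive elements of norm one.

**6.1. Definition.** Let $x$ belong to a Banach $A$-bimodule with contractive actions, and put
$$\kappa(x,D)=\inf\{\|dxd\|:d\in D_+^1\}.$$
We say that $x$ *satisfies Kishimoto's condition* if $\kappa(x,D)=0$ for every hereditary subalgebra $D$. The bimodule is *aperiodic* if all its elements satisfy this condition (see [KM2: §2]).

We begin with two elementary remarks.

**6.2. Lemma.**

(i) *If $\kappa(x,D)<r$, there are $e\in D_+^1$ and a hereditary subalgebra $D'\subseteq D$ such that $\|exe\|<r$ and $ey=y=ye$ for all $y\in D'$.*

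(ii) *If $y\in A$ and $0<t<\max\operatorname{sp}(\operatorname{Re}y)$, then $\kappa(y,D)\ge t$ for some $D$. In particular, zero is the only element of $A$ satisfying Kishimoto's condition.*

*Proof.* (i) Choose $d\in D_+^1$ with $\|dxd\|<r$. For small $\varepsilon>0$, put $e=f(d)$, where $f(s)=\min\{s/(1-\varepsilon),1\}$. Then $\|e-d\|\le\varepsilon$. Take for $D'$ the hereditary subalgebra generated by $(d-1+\varepsilon)_+$.

(ii) Let $D$ be generated by $(\operatorname{Re}y-t)_+$. Then $d(\operatorname{Re}y)d\ge td^2$ for all $d\in D_+^1$. If $y\ne0$, this applies to one of $\pm y,\pm iy$. □

Failure of Kishimoto's condition produces elements of $V$, at first one for each vector of $\overline{DH}$.

**6.3. Lemma.** *Let $x\in X$ and suppose that $\kappa(x,D)>0$. For each unit vector $\eta\in\overline{DH}$ there is an isometry $v\in V$ such that $\langle v\eta,x\eta\rangle$ is real and at least $\kappa(x,D)$.*

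*Proof.* Let $\varphi=\langle\eta,\cdot\,\eta\rangle$. Since $D$ acts irreducibly on $\overline{DH}$, the restriction of $\varphi$ to $D$ is a pure state. The excision theorem [AAP: 2.2] provides a net $(d_\lambda)$ in $D_+^1$, with $\varphi(d_\lambda)=1$, such that
$$\|d_\lambda yd_\lambda-\varphi(y)d_\lambda^2\|\to0 \tag{6.3.1}$$
for all $y\in D$.

In fact (6.3.1) holds for all $y\in A$. To see this, let $f$ be a member of the net, so that $f\eta=\eta$. Applying (6.3.1) to $f^2-2f$ gives $\|d_\lambda(1-f)\|\to0$. We may then replace $y$ by $fyf\in D$.

Let $n$ be a positive element of $N_\eta$. Applying (6.3.1) to $n^2$ gives $\|d_\lambda n\|\to0$. Applying it to $\langle x-nx,x-nx\rangle$, we get
$$\kappa(x,D)\le\limsup_\lambda\|d_\lambda(x-nx)d_\lambda\|\le\lim_\lambda\|(x-nx)d_\lambda\|=\|(1-n)x\eta\| .$$

Now let $n$ run through an approximate unit of the C\*-algebra $N_\eta\cap N_\eta^*$. Then $1-n$ converges strongly on $K$ to the projection $Q$ onto the vectors annihilated by that algebra. These vectors are annihilated by all of $N_\eta$, because $a^*a\in N_\eta\cap N_\eta^*$ whenever $a\in N_\eta$.

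So $\zeta=Qx\eta$ satisfies $N_\eta\zeta=0$ and $\|\zeta\|\ge\kappa(x,D)$. By (5.2) there is $w\in V$ with $w\eta=\zeta$. By (5.1), $v=w/\|\zeta\|$ is an isometry, and $\langle v\eta,x\eta\rangle=\|\zeta\|$. □

After shrinking $D$, a single element of $V$ will serve for all vectors.

**6.4. Proposition.** *Let $x\in X$ and suppose that $\kappa(x,D)>0$. Then there are $T\in V$ and $d\in D_+^1$ such that $\operatorname{Re}(T^*dxd)\ge d^2$.*

*Proof.* Rescaling $x$, assume that $\kappa(x,D)=1$. Put $\gamma=1/14$, and choose $e$ and $D'$ as in (6.2.i), with $\|exe\|^2\le1+\gamma^2$. Let $G=exe$ and $H'=\overline{D'H}$. The space $H'$ is nonzero and $e$ acts on it as the identity. Therefore
$$\langle v\eta,G\eta\rangle=\langle ve\eta,xe\eta\rangle=\langle v\eta,x\eta\rangle\qquad\forall v\in V,\ \forall\eta\in H'. \tag{6.4.1}$$
For each unit vector $\eta\in H'$, choose an isometry $v_\eta$ as in (6.3). Then
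$$\|G\eta-v_\eta\eta\|^2\le(1+\gamma^2)-2+1=\gamma^2. \tag{6.4.2}$$

Fix a unit vector $\eta_0\in H'$ and put $v=v_{\eta_0}$. Let $\eta\in H'$ be a unit vector orthogonal to $\eta_0$, and let $\omega=(\eta_0+\eta)/\sqrt2$. Applying (6.4.2) to $\eta_0$, $\eta$ and $\omega$, and using the linearity of $G$, we obtain
$$\|(v-v_\omega)\eta_0+(v_\eta-v_\omega)\eta\|\le(2+\sqrt2)\gamma .$$
By (5.1), the two summands are orthogonal and have norms $\|v-v_\omega\|$ and $\|v_\eta-v_\omega\|$. Hence
$$\|v-v_\eta\|\le\sqrt2\,(2+\sqrt2)\gamma<5\gamma,$$
and so $\|G\eta-v\eta\|\le6\gamma$.

Thus $G-v$ has norm at most $\gamma$ on $\mathbf C\eta_0$, and at most $6\gamma$ on the orthogonal complement of $\eta_0$ in $H'$. Its norm on $H'$ is then at most $7\gamma=1/2$. By (6.4.1),
$$\operatorname{Re}\langle v\eta,x\eta\rangle\ge\tfrac12\|\eta\|^2\qquad\forall\eta\in H'.$$
Take any positive $d\in D'$ of norm one, and apply this to the vectors in $dH$. Since $vd=dv$, we get $\operatorname{Re}(v^*dxd)\ge d^2/2$. So $T=2v$ is as required. □

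We can now prove our first main result.

**6.5. Theorem.** *Let $X$ be a correspondence over a simple C\*-algebra $A$. A vector $x\in X$ satisfies Kishimoto's condition if and only if $\xi^*x=0$ for every virtual commutant $\xi$. In particular, $X$ is aperiodic if and only if it has no nonzero virtual commutant.*

*Proof.* If $\xi$ is a virtual commutant and $d\in A$, then by (2.3),
$$\|d(\xi^*x)d\|=\|\xi^*(dxd)\|\le\|\xi\|\,\|dxd\| .$$
So if $x$ satisfies Kishimoto's condition, then so does $\xi^*x\in A$, which must vanish by (6.2.ii).

If $x$ fails the condition, take $T$ and $d$ as in (6.4). Then $T$ solves (3.1) with $\delta=0$, with $dxd$ in place of $x$, and with $b=d^2$. Theorem (4.2) gives a solution $\xi\in M(X)$. By (2.3), $\xi$ is a virtual commutant, and
$$\operatorname{Re}\big(d(\xi^*x)d\big)\ge d^2\ne0 .$$
Hence $\xi^*x\neq0$. The last assertion follows because $\xi\ne0$ implies $\xi^*\ne0$. □

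## 7. Endomorphisms, completely positive maps and inclusions

An endomorphism $\rho$ of $A$ is *nondegenerate* if $\rho(A)A$ spans a dense subspace of $A$. When $A$ is unital, this means that $\rho(1)=1$. It is *irreducible* if $\rho(A)'\cap M(A)=\mathbf C$.

**7.1. Theorem.** *A nondegenerate endomorphism $\rho$ of a simple C\*-algebra $A$ is properly outer if and only if there is no isometry $v\in M(A)$ with $\rho(a)v=va$ for all $a\in A$. In particular, if $\rho$ is irreducible, then it is either an inner automorphism or properly outer.*

*Proof.* Let $X$ be the Hilbert module $A$, with left action through $\rho$. Then $\rho$ is properly outer exactly when $X$ is aperiodic. By (2.3), the nonzero virtual commutants are the nonzero multiples of the isometries in the statement. So (6.5) applies.

For any such $v$, the projection $vv^*$ commutes with $\rho(A)$. If $\rho$ is irreducible, then $v$ is unitary and $\rho=\operatorname{Ad}v$. □

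**7.2. Corollary.** *Let $A$ be simple and unital, and let $\Psi:A\to A$ be completely positive. Exactly one of the following holds:*

(i) *there is a nonzero $y\in A$ such that $a\mapsto\Psi(a)-y^*ay$ is completely positive,*

(ii) *$\inf\{\|d\,\Psi(d^2)\,d\|:d\in D_+^1\}=0$ for every hereditary subalgebra $D$.*

*Proof.* The GNS construction gives a correspondence $X$ and $x\in X$ with $\Psi(a)=\langle x,ax\rangle$. Since $\|dxd\|^2=\|d\Psi(d^2)d\|$, condition (ii) is Kishimoto's condition for $x$.

If (ii) fails, (6.5) gives a central vector $\xi$ with $\langle\xi,\xi\rangle=1$ and $y:=\langle\xi,x\rangle\neq0$. Putting $x'=x-\xi y$, we have $\Psi(a)=y^*ay+\langle x',ax'\rangle$, so (i) holds. Conversely, (i) implies $\|dyd\|^2\le\|d\Psi(d^2)d\|$, so (ii) fails by (6.2.ii). □

In the separable case, virtual commutants can be detected on the spectrum. For automorphisms this goes back to [K].

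**7.3. Corollary.** *A separable correspondence $X$ over a simple C\*-algebra has a nonzero virtual commutant if and only if every irreducible representation $H$ is contained in $X\otimes_AH$.*

*Proof.* An isometric virtual commutant embeds every $H$ into $X\otimes_AH$.

Suppose that there is no nonzero virtual commutant. Choose a sequence $(x_n)$ having every element of $X$ as a cluster point. Using (6.5) and (6.2.i) repeatedly, we find $e_n\in A_+^1$ with
$$\|e_nx_ne_n\|<1/n,\qquad e_ne_{n+1}=e_{n+1}.$$
The sets of states $\{\varphi:\varphi(e_n)=1\}$ form a decreasing sequence of nonempty compact faces of the quasi-state space. Their intersection therefore contains a pure state. Let $(H,\eta)$ be its GNS representation, so that $e_n\eta=\eta$ for all $n$.

If $v:H\to X\otimes_AH$ is a bounded operator commuting with $A$, then
$$|\langle v\eta,x_n\eta\rangle|=|\langle v\eta,e_nx_ne_n\eta\rangle|\le\|v\|/n .$$
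So $v\eta$ is orthogonal to $X\eta$, which is dense. Hence $v\eta=0$ and $v=0$. □

The hypothesis of our next result covers the regular inclusions of [E], whose slices satisfy $M^*M\subseteq A$, and the C\*-discrete inclusions of [HN]. Its conclusions were known for regular inclusions [KM2], and for C\*-discrete inclusions with $A$ separable [HM].

**7.4. Corollary.** *Let $A\subseteq B$ be a unital inclusion with $A$ simple and $A'\cap B=\mathbf C$, and let $E:B\to A$ be a conditional expectation. Suppose that $B$ is densely spanned by closed $A$-sub-bimodules $M$ on which $\|E(m^*m)\|^{1/2}$ is equivalent to $\|m\|$, together with their adjoints. Then $\operatorname{Ker}(E)$ is aperiodic, and $E$ is the only conditional expectation onto $A$. If $E$ is faithful, every intermediate C\*-algebra is simple.*

*Proof.* Let $Z$ be the set of elements of $B$ satisfying Kishimoto's condition. It is closed, self-adjoint and stable under scalar multiplication. It is also stable under sums: apply (6.2.i) to one summand, and then choose $d\in D'$ for the other. By (6.2.ii), every conditional expectation onto $A$ vanishes on $Z$.

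Each $M$ in the statement is a correspondence under the inner product $E(m^*n)$, and its central vectors lie in $A'\cap B=\mathbf C$. If $1\notin M$, then $M\subseteq Z$ by (6.5), and so $E(M)=0$. If $1\in M$ and $m\in M$, then $m-E(m)$ lies in $M$ and is orthogonal to $1$, so it lies in $Z$ by (6.5). In both cases $(\mathrm{id}-E)(M)\subseteq Z$. It follows that $\operatorname{Ker}(E)\subseteq Z$, which proves the first two assertions.

Now let $E$ be faithful, and let $J$ be a nonzero closed ideal of an intermediate algebra. Choose a positive $y\in J$ with $\|E(y)\|=1$. By (6.2.ii) and the above, there is $d\in A_+^1$ with
$$\|dyd-dE(y)d\|<\tfrac12\le\|dE(y)d\| .$$
So the quotient map by $J$ is not isometric on $A$. Since $A$ is simple, $1\in J$. □

## 8. Derivations and dynamical semigroups

Our second main result requires no further work.

**8.1. Theorem.** *Let $X$ be a correspondence over a simple C\*-algebra $A$, and let $\delta:A\to X$ be a derivation. Then there is $\xi\in M(X)$ such that*
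$$\delta(a)=a\xi-\xi a\qquad\forall a\in A.$$
*There is exactly one such $\xi$ of least norm, and it satisfies $\|\xi\|\le2\|\delta\|$. If $A$ is unital, then $\xi\in X$.*

*Proof.* Every derivation from a C\*-algebra into a Banach bimodule is bounded [R]. By (5.3), the system (3.1) with $x=0$ and $b=0$ has a solution of norm at most $2\|\delta\|$ in an induced pair. Now apply (4.2). □

The uniqueness in (8.1) makes the decomposition below canonical, so that it inherits every symmetry of the generator.

**8.2. Theorem.** *Let $A$ be a simple unital C\*-algebra, and let $L:A\to A$ be a bounded linear map such that $e^{tL}$ is completely positive for all $t\ge0$. Then there are a completely positive map $\Psi:A\to A$ and an element $k\in A$ such that*
$$L(a)=\Psi(a)+k^*a+ak\qquad\forall a\in A.$$
*They may be chosen so that $\Psi\alpha=\alpha\Psi$ and $\alpha(k)=k$ for every automorphism $\alpha$ commuting with $L$.*

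*Proof.* The map $L$ preserves adjoints. Let $\Omega$ be the kernel of the multiplication map on the algebraic tensor product $A\odot A$, and define on this bimodule
$$\Big\langle\sum_ia_i\otimes b_i,\ \sum_ja'_j\otimes b'_j\Big\rangle=\sum_{i,j}b_i^*L(a_i^*a_j')b_j' .$$
This form is positive, because $\sum_i a_ib_i=0$ implies
$$\sum_{i,j}b_i^*L(a_i^*a_j)b_j=\lim_{t\to0^+}\frac1t\sum_{i,j}b_i^*e^{tL}(a_i^*a_j)b_j\ge0 .$$
Left multiplication by $a$ has left multiplication by $a^*$ as an adjoint. It is bounded, since $\|a\|^2-a^*a$ has the form $y^*y$. The Hausdorff completion $X$ of $\Omega$ is thus a correspondence.

The formula $\delta(a)=a\otimes1-1\otimes a$ defines a derivation into $X$, and
$$\langle\delta(a^*),\delta(a')\rangle=L(aa')-L(a)a'-aL(a')+aL(1)a'. \tag{8.2.1}$$
Let $\xi\in X$ be the vector of least norm implementing $\delta$, given by (8.1), and put $\Psi(a)=\langle\xi,a\xi\rangle$. This is a completely positive map from $A$ to $A$.

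Substituting $\delta(a)=a\xi-\xi a$ in the left-hand side of (8.2.1) shows that this identity also holds with $\Psi$ in place of $L$. Hence $\Delta=L-\Psi$ and the self-adjoint element $z=\Delta(1)$ satisfy
$$\Delta(aa')=\Delta(a)a'+a\Delta(a')-aza' .$$
This says that $\partial(a)=\Delta(a)-\frac12(za+az)$ is a derivation of $A$.

By (8.1), applied to the correspondence $A$, there is a unique $h\in A$ of least norm with $\partial(a)=ah-ha$ for all $a$. Since $\partial$ preserves adjoints, $-h^*$ also implements it, so $h^*=-h$. With $k=\frac12z+h$ we obtain $\Delta(a)=k^*a+ak$, as required.

Finally, let $\alpha$ commute with $L$. Then $\alpha\otimes\alpha$ induces a surjective isometry $U$ of $X$ such that
$$U(aya')=\alpha(a)U(y)\alpha(a'),\qquad\langle Uy,Uy'\rangle=\alpha(\langle y,y'\rangle),\qquad U\delta=\delta\alpha .$$
So $U\xi$ implements $\delta$, and uniqueness gives $U\xi=\xi$. It follows that $\alpha$ commutes with $\Psi$. Hence it fixes $z$ and commutes with $\partial$. By uniqueness again, $\alpha(h)=h$, and so $\alpha(k)=k$. □

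Bhat, Liebscher and Skeide call a strongly continuous completely positive semigroup on a unital C\*-algebra *spatial* if it dominates a semigroup $a\mapsto c_t^*ac_t$, with $(c_t)$ a continuous semigroup in the algebra. They prove that this happens exactly when the generator has the form in (8.2) [BLS: 4.7]. This gives the first part of our last result.

**8.3. Corollary.** *Let $A$ be simple and unital.*

(i) *A strongly continuous completely positive semigroup on $A$ is spatial if and only if it is norm continuous.*

(ii) *Let $L$ be as in (8.2), with $L(1)=0$. Suppose that $L$ commutes with a group $G$ of automorphisms whose only common fixed points are the scalars. Then $L=\lambda(\Theta-\mathrm{id})$, where $\lambda\ge0$ and $\Theta:A\to A$ is a unital completely positive map commuting with $G$.*

*Proof.* Only (ii) remains. The element $k$ in (8.2) is fixed by $G$, so it is a scalar. Hence $L=\Psi-\lambda\,\mathrm{id}$, with $\lambda=-2\operatorname{Re}k$. From $L(1)=0$ we get $\Psi(1)=\lambda\ge0$. If $\lambda>0$, take $\Theta=\Psi/\lambda$. If $\lambda=0$, then $\Psi=0$ and we may take $\Theta=\mathrm{id}$. □

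Part (ii) applies, for instance, to every bounded translation invariant Markov generator on the UHF algebra of a quantum spin system over $\mathbf Z^n$, $n\ge1$.
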